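\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\xn}{(\bm{x}_n)_{n\geq 0}}

\begin{document}

\title{A Counting Proof that Pair Correlations of Digital and Halton Sequences are not Poissonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hofer and Kaltenb\"ock proved that Niederreiter sequences, their column by column variant, and Halton sequences do not have Poissonian pair correlations. We give a short, self-contained proof of these results by counting patterns of digit differences. For digital sequences the count is an application of the pigeonhole principle, and for Halton sequences it reduces to a congruence in two digits. No property of the generating matrices is needed, so the proof covers all digital sequences and answers a question of the same authors.
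\end{abstract}

\section{Introduction}

For $x\in\R$ write $\|x\|$ for the distance from $x$ to $\Z$, and for $\bm{x}=(x^{(1)},\dots,x^{(d)})\in\R^d$ put $\|\bm{x}\|_\infty:=\max_j\|x^{(j)}\|$. Following \cite{HKLSU}, we say that a sequence $\xn$ in $[0,1)^d$ has Poissonian pair correlations if the functions
\[
F_N(s):=\frac1N\,\#\Big\{0\leq n\neq l\leq N-1:\ N^{1/d}\|\bm{x}_l-\bm{x}_n\|_\infty\leq s\Big\}
\]
satisfy $\lim_{N\to\infty}F_N(s)=(2s)^d$ for all $s\geq0$.

Independent uniform random points have this property almost surely, and every sequence that has it is uniformly distributed; see \cite{ALP,GL} for $d=1$ and \cite{HKLSU} for general $d$. The property is even compatible with low discrepancy, as shown recently by Porath \cite{Por} and by Tan, Zhang and Zhou \cite{TZZ}. The classical low-discrepancy sequences, however, behave differently. Larcher and Stockinger \cite{LS1} obtained negative results for van der Corput sequences and digital $(t,1)$-sequences, and Kronecker sequences in all dimensions were treated in \cite{HKLSU}. Niederreiter and Halton sequences were then settled by Hofer and Kaltenb\"ock \cite{HK}, whose proofs are the only earlier ones known to us.

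The aim of this note is to prove the two theorems of \cite{HK} more simply. We first recall the sequences in question.

\subsection{Digital sequences}

We use the digital method in the same form as \cite{HK}; background can be found in \cite{DP}.

\medskip
\textit{Fix a finite field $\F_q$, a bijection $\phi:\F_q\to\{0,\dots,q-1\}$ with $\phi(0)=0$, and matrices $C^{(1)},\dots,C^{(d)}\in\F_q^{\N\times\N_0}$ with finitely many nonzero entries in each column. To an integer with base $q$ expansion $n=n_0+n_1q+\cdots$ attach the vector $\bm{v}(n):=(\phi^{-1}(n_0),\phi^{-1}(n_1),\dots)^\top$. The digital sequence $\xn$ generated by these matrices has the coordinates
\[
x_n^{(j)}:=\sum_{i\geq1}\frac{\phi(y^{(j)}_{n,i})}{q^i},
\qquad\text{where}\quad
(y^{(j)}_{n,1},y^{(j)}_{n,2},\dots)^\top:=C^{(j)}\bm{v}(n).
\]}

Theorem~1 of \cite{HK} concerns two families of upper triangular generating matrices, both built from pairwise coprime polynomials over $\F_q$: those of Niederreiter \cite{Nie} and those of the column by column construction \cite{Hof}. Both families are special cases of the following statement.

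\begin{thm}\label{thm:digital}
For every $d\in\N$ and every choice of $q$, $\phi$ and $C^{(1)},\dots,C^{(d)}$, the pair correlations of the digital sequence $\xn$ are not Poissonian.
\end{thm}

In particular this holds for generalized Niederreiter sequences, for Niederreiter--Xing sequences and for all other digital $(t,d)$-sequences. These cases were left open in \cite[Section~3]{HK}.

\subsection{Halton sequences}

Halton's construction \cite{Hal} uses a different base in each coordinate.

\medskip
\textit{For an integer $b\geq2$ and an integer with base $b$ expansion $n=n_0+n_1b+\cdots$ put
\[
\phi_b(n):=\sum_{i\geq1}\frac{n_{i-1}}{b^i}.
\]
Given pairwise coprime integers $b_1,\dots,b_d\geq2$, the points $\bm{x}_n:=(\phi_{b_1}(n),\dots,\phi_{b_d}(n))$, $n\geq0$, form the Halton sequence in these bases.}

\medskip
The next result was conjectured in \cite{HKLSU} (see also \cite{LS2}) and is Theorem~2 of \cite{HK}.

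\begin{thm}\label{thm:Halton}
For every $d\in\N$ and every choice of bases $b_1,\dots,b_d$, the pair correlations of the Halton sequence $\xn$ are not Poissonian.
\end{thm}

As in \cite{LS1,HKLSU,HK}, we exhibit too many pairs of points whose distances fall into a small set. We also take the shape of these pairs from \cite{HK}: for digital sequences $\bm{v}(l)-\bm{v}(n)$ is fixed, and for Halton sequences $l-n$ is a fixed product of powers of the bases. In \cite{HK} the small set is a single interval, and most of the work goes into finding a shift that places the distances there. Our observation is that a union of many intervals of small total length serves equally well, and that such a union can be obtained without calculating any distance.

Section~\ref{sec:proofs} begins with this observation, stated as Proposition~\ref{prop:tool}, and then applies it to the two classes of sequences. Section~\ref{sec:discussion} compares the argument with that of \cite{HK} and mentions what it leaves open.

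\section{Proofs}\label{sec:proofs}

Both constructions provide expansions
\begin{equation}\label{eq:digits}
x_n^{(j)}=\sum_{i\geq1}x^{(j)}_{n,i}\,b_j^{-i},\qquad x^{(j)}_{n,i}\in\{0,\dots,b_j-1\},
\end{equation}
where $b_1=\dots=b_d=q$ in the digital case. For a pair of indices $(n,l)$ we consider the digit differences
\[
e_i^{(j)}=e_i^{(j)}(n,l):=x^{(j)}_{l,i}-x^{(j)}_{n,i}\in\Z .
\]
Poissonian pair correlations are impossible if many close pairs share few patterns of digit differences.

\begin{prop}\label{prop:tool}
Let $\xn$ be given by \eqref{eq:digits} and let $K>0$. Suppose that for every $\varepsilon>0$ there is an $r\in\N$ with the following property. For infinitely many $N$ there are $k_1,\dots,k_d\in\N_0$ and a set $P$ of at least $N/2$ pairs $(n,l)$, $0\leq n\neq l\leq N-1$, such that for each $j\in\{1,\dots,d\}$:
\begin{enumerate}
\item[\textup{(i)}] $N^{1/d}\leq K b_j^{k_j}$;
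\item[\textup{(ii)}] $e^{(j)}_1=\dots=e^{(j)}_{k_j}=0$ for all pairs in $P$;
\item[\textup{(iii)}] the word $(e^{(j)}_{k_j+1},\dots,e^{(j)}_{k_j+r})$ takes at most $\varepsilon b_j^r$ values on $P$.
\end{enumerate}
Then the pair correlations of $\xn$ are not Poissonian.
\end{prop}

\begin{proof}
Suppose they are. Monotone functions that converge pointwise to a continuous function on a compact interval converge uniformly, so
\[
\delta_N:=\sup_{0\leq s\leq K}|F_N(s)-(2s)^d|\to0 .
\]
Let $L:=d\,2^dK^{d-1}$, a Lipschitz constant for $(2s)^d$ on $[0,K]$. For every interval $I\subseteq[0,K]$ we then have
\begin{equation}\label{eq:interval}
\frac1N\,\#\Big\{0\leq n\neq l\leq N-1:\ N^{1/d}\|\bm{x}_l-\bm{x}_n\|_\infty\in I\Big\}\leq L|I|+2\delta_N .
\end{equation}

Apply the hypothesis with $\varepsilon:=1/(8dKL)$, and let $(n,l)\in P$. In the series
\[
x_l^{(j)}-x_n^{(j)}=\sum_{i\geq1}e_i^{(j)}b_j^{-i},
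\]
the terms with $i>m$ contribute at most $b_j^{-m}$ in absolute value. Taking $m=k_j$ and using (i) and (ii), we see that $N^{1/d}\|x_l^{(j)}-x_n^{(j)}\|$ lies in $[0,K]$. Taking $m=k_j+r$ and using that $\|\cdot\|$ is $1$-Lipschitz, we see that the word in (iii) confines this number to a subinterval of length at most $2Kb_j^{-r}$. Thus at most $\varepsilon b_j^r$ such intervals contain its values for all pairs in $P$.

The maximum defining $\|\bm{x}_l-\bm{x}_n\|_\infty$ is attained in one of the coordinates. Summing \eqref{eq:interval} over the intervals of all coordinates therefore gives
\[
\frac12\leq\sum_{j=1}^d\varepsilon b_j^r\big(2KLb_j^{-r}+2\delta_N\big)
=\frac14+2\varepsilon\delta_N\sum_{j=1}^d b_j^r .
\]
As $r$ does not depend on $N$, this is false for large $N$.
\end{proof}

\subsection{Application to digital sequences}

Here the saving in (iii) comes from positions at which two points have the same digit in every coordinate. It does not matter which of the $r$ positions these are, so the pigeonhole principle can supply them.

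\begin{lemma}\label{lem:pigeon}
Let $k,u\in\N$, $Q\geq2$ and $r:=u\binom{Q+1}{2}$. In any list of $Q^{k+2}$ infinite words over an alphabet of $Q$ letters, two entries agree in the first $k$ positions and in at least $u$ of the next $r$ positions.
\end{lemma}

\begin{proof}
At least $Q^2\geq Q+1$ entries begin with the same $k$ letters. Keep $Q+1$ of them. At each of the next $r$ positions, one of the $\binom{Q+1}{2}$ pairs of these entries agrees. Hence some pair agrees at least $u$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digital}]
Put $Q:=q^d$ and $K:=q^2$. Given $\varepsilon>0$, choose $u\in\N$ with $q^{-u}\leq\varepsilon$ and let $r$ be as in Lemma~\ref{lem:pigeon}. For any $k\in\N$ set $N:=Q^{k+2}$ and $k_1=\dots=k_d:=k$. Then (i) holds.

To each $n<N$ attach the word over $\F_q^d$ whose $i$-th letter is $(y^{(1)}_{n,i},\dots,y^{(d)}_{n,i})$. Let $a\neq a'$ be the two indices provided by Lemma~\ref{lem:pigeon}, and put
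\[
\bm{h}:=\bm{v}(a')-\bm{v}(a)\neq\bm{0},\qquad (z_1^{(j)},z_2^{(j)},\dots)^\top:=C^{(j)}\bm{h}.
\]
For every $j$ we then have $z_i^{(j)}=0$ for all $i\leq k$ and for at least $u$ of the indices $i\in\{k+1,\dots,k+r\}$.

Since $N$ is a power of $q$, the vectors $\bm{v}(0),\dots,\bm{v}(N-1)$ form a vector space, and this space contains $\bm{h}$. Hence
\[
P:=\{(n,l):\ 0\leq n,l\leq N-1,\ \bm{v}(l)=\bm{v}(n)+\bm{h}\}
\]
consists of $N$ pairs, all with $n\neq l$. By linearity these pairs satisfy
\[
e_i^{(j)}=\phi\big(y^{(j)}_{n,i}+z_i^{(j)}\big)-\phi\big(y^{(j)}_{n,i}\big).
\]
For fixed $i$ and $j$ this depends only on $y^{(j)}_{n,i}\in\F_q$, so it takes at most $q$ values on $P$, and it vanishes if $z_i^{(j)}=0$. Thus (ii) holds, and the word in (iii) takes at most $q^{r-u}\leq\varepsilon q^r$ values. As $k$ was arbitrary, Proposition~\ref{prop:tool} applies.
\end{proof}

\subsection{Application to Halton sequences}

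For Halton sequences the digit differences form a representation of $l-n$ with signed digits, and no integer has many such representations. In base $2$ their exact number is known in terms of Stern's diatomic sequence, see \cite{Mon}. A crude bound is enough for us.

\begin{lemma}\label{lem:signed}
Let $b\geq2$, $u\geq1$ and $h$ be integers. The congruence
\[
e_1+e_2b+\dots+e_{2u}b^{2u-1}\equiv h\pmod{b^{2u}}
\]
has at most $(3/4)^u\,b^{2u}$ solutions in integers with $|e_i|<b$ for all $i$.
\end{lemma}

\begin{proof}
For $u=1$ we need $e_1\equiv h$ and $e_2\equiv(h-e_1)/b$ modulo $b$. A residue class modulo $b$ contains at most two integers of absolute value less than $b$. So there are at most $4$ solutions, which suffices if $b\geq3$. If $b=2$ and there are two choices for $e_1$, they are $\pm1$. One of them makes $(h-e_1)/2$ even and so forces $e_2=0$. Hence there are at most $3$ solutions if $b=2$.

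For $u>1$ the pair $(e_1,e_2)$ solves the congruence for $u=1$. The remaining digits solve the congruence for $u-1$ with $(h-e_1-e_2b)/b^2$ in place of $h$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Halton}]
Put $K:=(2b_1\cdots b_d)^{1/d}$. Given $\varepsilon>0$, choose $u\in\N$ with $(3/4)^u\leq\varepsilon$ and let $r:=2u$. For any $T\in\N$ define $k_j$ by $T\leq b_j^{k_j}<b_jT$, and set
\[
M:=b_1^{k_1}\cdots b_d^{k_d},\qquad N:=2M,\qquad P:=\{(n,n+M):\ 0\leq n<M\}.
\]
Then $N^{1/d}\leq KT\leq Kb_j^{k_j}$, which is (i). Since $b_j^{k_j}$ divides $M$, the integers $n$ and $n+M$ have the same $k_j$ lowest digits in base $b_j$, which is (ii). Subtracting their base $b_j$ expansions now gives
\[
\sum_{i\geq1}e^{(j)}_{k_j+i}\,b_j^{i-1}=M/b_j^{k_j}.
\]
The right-hand side does not depend on $n$, so reduction modulo $b_j^{2u}$ and Lemma~\ref{lem:signed} yield (iii). As $N\to\infty$ with $T$, Proposition~\ref{prop:tool} applies.
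\end{proof}

\section{Discussion and Further Research}\label{sec:discussion}

For digital sequences, the proof in \cite{HK} uses the $(0,\bm{e},d)$-property, two earlier results on multiplying generating matrices by a triangular matrix, polynomial congruences lifted by the Frobenius map, and a separate calculation for each construction. Lemma~\ref{lem:pigeon} replaces all of these. For Halton sequences, it prescribes digits of $M$ in all bases by means of multiplicative orders, and then balances the powers of the bases by simultaneous Diophantine approximation so that one coordinate dominates. These steps become unnecessary because Lemma~\ref{lem:signed} holds for every $h$ and Proposition~\ref{prop:tool} allows any coordinate to dominate. In particular, the question of linear independence of ratios of logarithms raised in \cite[Section~3]{HK} does not arise. Coprimality of the bases is not used either, and $d=1$ needs no separate treatment.

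The longer arguments of \cite{HK} do give information beyond the statements of the theorems, since they locate a short interval of distances that contains too many pairs. Our proof does not say where the excess occurs.

Finally, \cite{HK} also asks about $(t,d)$-sequences that are not digital. Lemma~\ref{lem:pigeon} produces one suitable pair of points in any sequence, but we needed linearity to turn it into $N$ pairs with few difference words. The non-digital case is therefore not covered here.

\end{document}
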